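# Searching the k-Change Neighborhood of a Tour in the Plane and in Planar Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the basic step of the $k$-OPT heuristic for the traveling salesman problem: given a tour through $n$ cities and an integer $k$, decide whether a shorter tour can be obtained by exchanging at most $k$ edges. Marx proved in 2008 that this problem is W[1]-hard for general metrics. Its parameterized complexity for points in the Euclidean plane and for planar graphs has remained open.

We settle both cases. First, we prove that the problem is W[1]-hard in the Euclidean plane, and that it has no $f(k)n^{o(\sqrt k)}$-time algorithm under the Exponential Time Hypothesis. This holds even if the given tour is a simple rectilinear polygon that is promised either to be optimal or to have an improving $k$-move. Second, we show that in edge-weighted planar graphs a best $k$-move can be found in time $2^{O(k\log k)}n$.

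## 1 Introduction

The Traveling Salesman Problem (TSP) asks for a shortest Hamiltonian cycle, or *tour*, in an edge-weighted graph on $n$ vertices. Many successful heuristics for it are based on local search. A *$k$-move* turns a tour into another tour by exchanging at most $k$ edges, and it is *improving* if the new tour is shorter.

This paper deals with the problem **$k$-OPT Detection**. An instance consists of a TSP instance, a tour and an integer $k$, and the question is whether an improving $k$-move exists. Exhaustive search takes time $n^{O(k)}$. We ask whether time $f(k)n^{O(1)}$ suffices in two classical special cases:

- In the *Euclidean case*, the cities are points in $\mathbb R^2$, and any two of them are joined by an edge whose weight is their Euclidean distance.
- In the *planar case*, the input is a planar graph with arbitrary edge weights, and tours may only use edges of this graph.

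In the language of robust optimization, $k$-OPT Detection is the second stage of the recoverable TSP: the first tour is frozen, and $k$ is the recoverability parameter.

**Known and related results.** Marx [11] proved that $k$-OPT Detection is W[1]-hard. Guo, Hartung, Niedermeier & Suchý [10] excluded running time $f(k)n^{o(k/\log k)}$ under the Exponential Time Hypothesis (ETH). Mnich & Mömke [13] obtained W[1]-hardness for distances one and two, and Bonnet, Iwata, Jansen & Kowalik [4] extended the ETH bound to subcubic graphs. On the algorithmic side, de Berg, Buchin, Jansen & Woeginger [1] and Cygan, Kowalik & Socała [6] reduced the exponent of exhaustive search to about $2k/3$ and $k/4$, respectively.

Fellows et al. [7] showed that local search is fixed-parameter tractable for many problems on planar graphs. Guo et al. [10] obtained such results for several other TSP neighborhoods. For $k$-moves, the planar case was posed as an open problem in [11] and [10]. The conclusion of [1] lists both the planar case and the Euclidean case as open. We know of no later solution to either.

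Fischer, Hartmann, Lendl & Woeginger [8] proved that the recoverable assignment problem is W[1]-hard for the recoverability parameter. They encode a solution of Grid Tiling in a pair of perfect matchings. The row and column values travel along long paths on which both matchings agree, so these paths do not count towards the parameter. The matchings differ only on short alternating cycles at the selected tuple of each cell.

**Our contribution.** Section 2 carries this idea of [8] over to tours and shows that the Euclidean case is W[1]-hard. Again a tuple is selected by a short alternating cycle, and its values travel along long paths common to both solutions. In our situation, however, one solution is frozen and no edge can be forbidden. We therefore add two mechanisms. Selecting a tuple cuts its long paths off as subtours, which then have to be picked up elsewhere. They are picked up by bending long edges, and the quadratic cost of bending compares the transported values. Forcing paths by densely placed points goes back to the NP-hardness proof of Papadimitriou [14].

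Section 3 shows that the planar case is fixed-parameter tractable. We view a move as an ordered pattern, as in [1, 6], and search for it with a weighted version of the dynamic program of Guillemot & Marx [9] for permutation patterns. The underlying decomposition is of the kind known from twin-width, which is bounded for graphs of bounded book thickness [3].

## 2 Parameterized Complexity in the Euclidean Plane

Our reduction starts from the following problem.

> **Grid Tiling**
> *Input:* Integers $\ell$ and $q$, in unary, and sets $S_{i,j}\subseteq[q]\times[q]$ for $i,j\in[\ell]$.
> *Question:* Can one select a tuple from each $S_{i,j}$ so that the first coordinates agree within every row $i$ and the second coordinates agree within every column $j$?

This problem is W[1]-hard for parameter $\ell$, and under ETH it cannot be solved in time $f(\ell)q^{o(\ell)}$ for any computable $f$ [5, Section 14.4].

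**Theorem 1.** *From an instance of Grid Tiling one can compute in polynomial time a set $P\subset\mathbb Z^2$ with polynomially bounded coordinates and a tour $\tau_0$ of $P$ that is a simple rectilinear polygon, such that the following holds for $k=37\ell^2$.*

1. *If the instance has a solution, then some $k$-move shortens $\tau_0$ by at least $1$.*
2. *If the instance has no solution, then $\tau_0$ is a shortest tour of $P$.*

Following Marx & Schlotter [12], a *permissive* algorithm either outputs some shorter tour, at any distance from the given one, or correctly reports that there is no improving $k$-move. On the instances of Theorem 1, such an algorithm decides Grid Tiling as well. As $k=37\ell^2$ and $n=(\ell q)^{O(1)}$, we get the following.

**Corollary 2.** *$k$-OPT Detection in the Euclidean plane is W[1]-hard for parameter $k$. Under ETH it cannot be solved in time $f(k)n^{o(\sqrt k)}$. Both statements also hold for permissive algorithms.*

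We now describe the construction and then analyze it in four lemmas. We work with rational coordinates and scale at the very end. Throughout this section, $|\cdot|$ denotes Euclidean length. Set
$$N=4\ell^2,\quad W=20q^2+20,\quad C=210q^4,\quad K=NC+1,\quad L=10^4K^2,\quad \Delta=\frac{K}{2L}.$$
Note that $W\le K$ and $\Delta<10^{-7}$.

**Routes and strings.** We first fix a coarse layout, whose coordinates are given in units of $L$. Cell $(i,j)$ has its origin at $(43(j-i),\,40(i+j))$. Relative to this origin it has four polygonal *routes*:

| route | vertices | type |
|---|---|---|
| 1 | $(1,0),(1,20),(-19,20),(-19,0)$ | row |
| 2 | $(2,0),(2,60),(-18,60),(-18,40)$ | column |
| 3 | $(3,0),(3,60),(23,60),(23,40)$ | row |
| 4 | $(4,0),(4,20),(24,20),(24,0)$ | column |

The first vertex of a route is its *cell port*, and the last one is its *link port*. The segment from $(0,0)$ to $(5,0)$ is the *cell string*.

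The link port of route 3 of cell $(i,j)$ lies one unit to the left of the link port of route 1 of cell $(i,j+1)$. The link port of route 2 of cell $(i,j)$ lies one unit to the right of the link port of route 4 of cell $(i+1,j)$. So the link ports come in pairs, except for single ports on the boundary of the grid. Through each pair or single port we draw a horizontal *link string* that extends one unit further on both sides.

To check that the routes are disjoint, consider the strip $0\le y<40$ above the origin of a cell. Modulo $86$, the routes in this strip occupy the $x$-ranges
$$[-19,1],\quad\{2\},\quad\{3\},\quad[4,24],\quad[25,45],\quad[46,66].$$
The strings on the line $y=0$ lie within $[0,5]$, $[23,26]$ and $[65,68]$. Hence distinct routes are at least one unit apart, and distinct strings are at least $18$ units apart. A route comes within $10$ units of a string only directly above a port that it has on this string.

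From now on we use actual coordinates. A string with $s$ ports has length $(s+1)L$. Its $p$-th port from the left gets the *weight* $\alpha_p=p(s+1-p)$. So cell ports have weight $4$ or $6$, and link ports have weight $1$ or $2$. For heights $y_p=\alpha_pu_p$ at the ports and $y_0=y_{s+1}=0$ at the ends, we define the *energy*
$$E=\sum_{p=0}^{s}(y_{p+1}-y_p)^2=\sum_{p=1}^s2\alpha_pu_p^2+\sum_{p=1}^{s-1}\alpha_p\alpha_{p+1}(u_{p+1}-u_p)^2. \tag{1}$$
The second equality follows by expanding the squares and using $2\alpha_p-\alpha_{p-1}-\alpha_{p+1}=2$. Bending the string to these heights will cost about $E/(2L)$. We will cancel the first sum on the right by suitable prices. The second sum then tests whether all $u_p$ are equal.

**Connectors.** Along each of the $N$ routes we build a *connector*. We use local coordinates, mirrored for routes 1 and 2, in which the route is $(0,0),(0,b),(a,b),(a,b')$. Here $a=20L$, $b\in\{20L,60L\}$ and $b'=b-20L$. Let $h=10L$. Let $\alpha$ be the weight of the cell port and $\beta$ the weight of the link port.

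Number the tuples of the cell by $t=1,\dots,m$, in the same way for all four routes. Let $v_t=4q^2-3t$. Let $w_t-1$ be the first coordinate of tuple $t$ for a row route, and its second coordinate for a column route. Then $q^2\le v_t\le4q^2$ and $2\le w_t\le2q$. We add a *default* index $t=0$ with $v_0=w_0=0$. Define the *prices*
$$\pi_0=C+\frac1{400N},\qquad \pi_t=C-2\alpha v_t^2-2\beta w_t^2\quad(t\ge1),$$
and put $d_t=\pi_t/(4L)$. All prices are positive, and $d_t<\Delta$.

The connector has one *switch* for every index.

- Switch $0$ is the rectangle $[-10+d_0,-6]\times[h,h+4]$. Its horizontal sides are its *off-edges*, and its vertical sides are its *on-edges*.
- For $t\ge1$ let $\xi=20t$. Switch $t$ is the octagon with vertices
$$\begin{aligned}
z_1&=(-\xi-8,\,h+4), & z_2&=(-\xi-3,\,h+4),\\
z_3&=(-\xi,\,h), & z_4&=(-\xi,\,h-5+d_t),\\
z_5&=(-\xi-3,\,h-9+d_t), & z_6&=(-\xi-8,\,h-9+d_t),\\
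z_7&=(-\xi-11,\,h-5+d_t), & z_8&=(-\xi-11,\,h).
\end{aligned}$$
Its off-edges are the axis-parallel sides $z_1z_2$, $z_3z_4$, $z_5z_6$, $z_7z_8$. Its on-edges are the other four sides, each of length $5$.

In every switch $t$, the on-edges together are longer than the off-edges by exactly $2d_t=\pi_t/(2L)$. The connector further contains the following polygonal curves; see Figure 1.

- The *island* is the boundary of $[2-W,-3]\times[h+4,h+6]$, without the interiors of the top edges of the switches.
- The *body* is the closed polygon with vertices
$$\begin{gathered}(-2,h),\ (1-W,h),\ (1-W,2),\ (-W,2),\ (-W,b+2),\\ (a+2,b+2),\ (a+2,b'+2),\ (a+1,b'+2),\ (a+1,b+1),\ (-2,b+1),\end{gathered}$$
without the interiors of the bottom edge of switch $0$ and of all segments $z_3z_8$. Its two unit edges at height $2$ above a string are its *feet*.
- The *short finger* of switch $t\ge1$ runs from $z_6$ via $(-\xi-8,\alpha v_t)$ and $(-\xi-11,\alpha v_t)$ to $z_7$. Its horizontal edge is its *tip*.
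- The *long finger* of switch $t\ge1$ runs from $z_4$ to $z_5$ via
$$\begin{gathered}(-\xi,\alpha(v_t+2)),\ (\xi,\alpha(v_t+2)),\ (\xi,b-\xi),\ (a-\xi,b-\xi),\ (a-\xi,b'+\beta w_t),\\ (a-\xi',b'+\beta w_t),\ (a-\xi',b-\xi'),\ (\xi',b-\xi'),\ (\xi',\alpha(v_t+1)),\ (-\xi',\alpha(v_t+1)),\end{gathered}$$
where $\xi'=\xi+3$. Its *tip* is the edge at height $\beta w_t$ above the link string.

```
 island ------z1     z2------
                                  +-----------+
 body ---z8               z3---   |  +-----+  |
                                  |  |     |  |
         z7               z4      |  |     |  |
         |    z6     z5   |       |  |     +--+  tip
         |    |      |    |       |  |   ........ link string
         |    |      |    +-------+  |
         |    |      +---------------+  long finger
     tip +----+  short finger
   ...................................... cell string
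```

*Figure 1. Switch $t$ and its two fingers, not to scale. Switch $t+1$ lies further left, and its long finger passes below both fingers of switch $t$.*

From one tuple to the next, $\xi$ grows by $20$ and $v_t$ drops by $3$. So the fingers are nested and pairwise disjoint. Each connector stays within distance $W$ of its route in the maximum norm, so different connectors are disjoint too.

**The points and the tour.** For each string, take the rectangle of height $1$ whose bottom side is the string. Its other three sides form the *frame* of the string. Together with the strings and all off-edges, our curves form disjoint simple closed curves: one for each frame, one for each island, and one for each body with its fingers.

Consider the connected graph whose vertices are the bodies and frames, and in which every foot joins its body to the frame below it. Fix a spanning tree. For each foot in the tree, take the unit square between the foot and the frame, and replace its horizontal sides by its vertical sides. This merges all bodies and frames into one closed *main curve*.

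Let $R$ be the union of all frames, bodies, islands and fingers after this step. It consists of disjoint rectilinear paths, which we call *arcs*. Let $T$ be the set of their ends; these are the ends of the strings and the vertices of the switches.

A *setting* $M$ consists of all strings and, for each switch, either its on-edges or its off-edges. It is a perfect matching of $T$. Let $\pi(M)$ be the total price of the switches that are on. Let $M_{\rm off}$ be the setting in which all switches are off, and put $\Lambda=|R|+|M_{\rm off}|$. Then
$$|M|=|M_{\rm off}|+\frac{\pi(M)}{2L}.$$
Let $M_0$ be the setting in which exactly the switches with index $0$ are on. These merge the islands with the main curve. So $\Pi=R\cup M_0$ is a simple rectilinear polygon, and
$$2L(|\Pi|-\Lambda)=NC+0.0025. \tag{2}$$

We record three facts that can be read off the coordinates. For the first, note that $R$ and $\Pi$ would follow the integer grid if all $d_t$ were zero.

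- **(F1)** The maximal straight pieces of $R$ have length at least $1/2$, and disjoint pieces are at least $1/2$ apart in the maximum norm. The same holds for the sides of $\Pi$.
- **(F2)** An edge of a switch has distance at least $1/2$ from every arc that contains neither of its ends.
- **(F3)** A point within distance $K$ of a string lies on no island. If it lies on a finger of switch $t$, then the connector of this finger has a port on the string, at horizontal distance at most $W$ from the point. At a cell port, the height of the point above the string is at least $\alpha v_t$ for the short finger and at least $\alpha(v_t+1)$ for the long finger. At a link port, the finger is the long one and the height is at least $\beta w_t$.

Put $\eta=1/(2000L|\Pi|^2)$. Let $1/\delta$ be the smallest positive multiple of $1600NL$ for which $10|\Pi|\sqrt\delta\le\eta$. The cities are
$$P=R\cap\delta\mathbb Z^2.$$
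They include $T$ and all corners of $\Pi$. The tour $\tau_0$ visits them along $\Pi$, so $|\tau_0|=|\Pi|$. We also regard $R$ as a graph on $P$ whose edges have length $\delta$.

We begin the analysis with the forward direction.

**Lemma 3.** *If the Grid Tiling instance has a solution, then some $37\ell^2$-move shortens $\tau_0$ by at least $\delta$.*

*Proof.* In each connector, turn switch $0$ off and turn on the switch $t$ of the tuple selected in its cell. The edges $z_2z_3$ and $z_8z_1$ join the island to the main curve. The edges $z_4z_5$ and $z_6z_7$ turn the two fingers of switch $t$ into subtours. So exactly one subtour has its tip at each port.

Delete an edge $x_px_p'$ of length $\delta$ from the tip at each port $p$. Replace each string, say with left end $x'_0$ and right end $x_{s+1}$, by the edges $x'_px_{p+1}$ for $p=0,\dots,s$. The result is a tour $\tau$. We have removed eight edges of $\tau_0$ per connector and at most $5\ell^2$ strings, hence at most $37\ell^2$ edges.

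The tips have heights $\alpha v_t$ and $\beta w_t$. As the selected tuples form a solution, all $u_p$ along any one string are equal. If $M$ is the chosen setting, then by (1) the energies of all strings sum to $NC-\pi(M)\le K$.

By the triangle inequality, the saving of $\delta$ at port $p$ pays for using $x_p'$ in place of $x_p$. So it suffices to bound the length of the path $x_0',x_1,\dots,x_{s+1}$. Its steps have horizontal length at least $L-2W$. Since $\sqrt{x^2+y^2}\le x+y^2/(2x)$ for $x>0$, this path exceeds the string by at most $E/(2L-4W)$. Therefore
$$2L(|\tau|-\Lambda)\le\pi(M)+(NC-\pi(M))\Bigl(1+\frac{4W}L\Bigr)\le NC+0.0004.$$
By (2), we get $|\tau_0|-|\tau|\ge10^{-3}/L\ge\delta$. ∎

For the reverse direction we have to control all tours, not only those close to $\tau_0$. We first show that a short tour can be made to contain $R$ at negligible cost.

**Lemma 4.** *Let $\tau$ be a tour of $P$ with $|\tau|\le|\Pi|$. There is a multiset $J$ of segments between points of $P$ such that*

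- *the multigraph $R+J$ is connected and has only even degrees,*
- *$\tau\subseteq R\cup J$ as subsets of the plane, and*
- *$|R|+|J|\le|\Pi|+\eta$.*

*Proof.* Call an edge of $\tau$ a *jump* if, as a segment, it is not contained in $R$. At most $|\Pi|/\sqrt\delta$ jumps have length at least $\sqrt\delta$.

By (F1), a shorter jump joins two straight pieces that meet at a right angle. Both of its ends are then within $\sqrt\delta$ of this corner and differ from it. There are at most $2/\sqrt\delta$ such points per corner, and each has degree two in $\tau$. So there are at most $2/\sqrt\delta$ short jumps per corner. As $R$ has at most $2|\Pi|$ corners, there are at most $5|\Pi|/\sqrt\delta$ jumps in total.

Subdivide all other edges of $\tau$ into edges of $R$. This gives a closed walk through all of $P$. Suppose that it misses $r$ edges of $R$. Deleting these from the forest $R$ leaves more than $r$ components, and at least two. The walk enters each component by a jump, so $r\le5|\Pi|/\sqrt\delta$.

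Add two copies of every missed edge, at a total cost of at most $10|\Pi|\sqrt\delta\le\eta$. We obtain a connected multigraph with even degrees that contains $R$. Let $J$ be what remains after removing one copy of $R$. ∎

The vertices of odd degree in $J$ are exactly those in $T$. So $J$ decomposes into cycles and into paths whose pairs of ends form a perfect matching $M$ of $T$. The *excess* of a path is its length minus the distance between its ends, and the excess of a cycle is its length. The total excess is $\varepsilon=|J|-|M|$.

We need one more elementary fact.

- **(F4)** A path with excess $e$ between two points at distance $D\ge e$ stays within distance $\sqrt{eD}$ of the segment between them.

Indeed, if a point of the path projects onto the segment and has distance $y$ from it, then $\sqrt{D^2+4y^2}\le D+e$, so $y^2\le eD$. Any other point of the path has distance at least $D$ from one end, and hence at most $e$ from the other.

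**Lemma 5.** *Either $M=M_0$, or the Grid Tiling instance has a solution.*

*Proof.* By (2) and Lemma 4,
$$2L(|J|-|M_{\rm off}|)\le NC+0.0025+2L\eta\le NC+0.004. \tag{3}$$
In particular, $|M|\le|J|<|M_{\rm off}|+\Delta$.

**Claim A.** *The matching $M$ is a setting.*

For $z\in T$, let $r(z)$ be half the length of the edge of $M_{\rm off}$ at $z$. Then
$$|M|-|M_{\rm off}|=\sum_{zz'\in M}\bigl(|zz'|-r(z)-r(z')\bigr).$$
The term of a string or of a switch edge is nonnegative. The term of any other pair is at least $1$:

- A diagonal of an octagon has length more than $8$, and vertices of different switches are at least $9$ apart. Here $r(z)+r(z')\le5$.
- A diagonal of a rectangle has length more than $5$, while $r(z)+r(z')\le4$.
- All remaining pairs involve an end of a string and have distance at least $9L$, while $r(z)+r(z')\le5L$.

So $M$ uses only strings and switch edges. Each switch is an even cycle and is therefore either on or off. ◁

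Now (3) reads
$$\pi(M)+2L\varepsilon\le NC+0.004, \tag{4}$$
and thus $\varepsilon<\Delta$. A path of the decomposition that joins the ends of a string is a *string path*. By (F4), it stays within distance $\sqrt{5L\Delta}\le K$ of its string.

**Claim B.** *Every connector has a switch that is on. If a switch $t\ge1$ is on, then each of its fingers contains a vertex of a string path.*

By (F1), each cycle of the decomposition has all its vertices on one arc. A path that joins the ends of a switch edge stays within $\sqrt{5\Delta}<1/2$ of this edge. By (F2), its vertices lie on the arcs that contain its ends.

Let $A$ be the island of a connector whose switches are all off, or a finger of a switch that is on. Every edge of $M$ with one end in $A$ has both ends in $A$. So only a string path can join $A$ to the rest of the connected graph $R+J$. By (F3), string paths do not reach islands. Both statements follow. ◁

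For a port $p$, let $y_p$ be the largest signed height above the string that its string path attains at horizontal distance at most $W$ from $p$. Then $|y_p|\le K$. These heights define values $u_p=y_p/\alpha_p$ and an energy $E$ for each string.

**Claim C.** *We have $\pi(M)+\sum E\le NC+0.005$, where the sum is over all strings.*

Consider a string path with excess $e$. Mark its two ends and, for each port $p$, a point where $y_p$ is attained. The path visits the marked points from left to right. Otherwise it would move leftwards by at least $L-2W$, which is impossible for $e<\Delta$.

Consecutive marked points have horizontal distance $x\le L+2W$ and vertical distance $y\le2K$. Hence
$$\sqrt{x^2+y^2}-x\ \ge\ \frac{y^2}{2x+y}\ \ge\ \frac{y^2}{2L+6K}.$$
So $E\le(2L+6K)e$. Summing over all strings gives $\sum E\le2L\varepsilon+6K\Delta=2L\varepsilon+0.0003$, and the claim follows from (4). ◁

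Consider a connector, with value $u$ at its cell port and value $u'$ at its link port. Its *charge* $\chi$ is the total price of its switches that are on, plus $2\alpha u^2+2\beta u'^2$. By (1) and Claim C,
$$\sum_{\text{connectors}}\chi\ +\sum_{\text{strings}}\ \sum_{p=1}^{s-1}\alpha_p\alpha_{p+1}(u_{p+1}-u_p)^2\ \le\ NC+0.005. \tag{5}$$
Let $t\ge0$ be any switch of the connector that is on; one exists by Claim B. The choice of the prices gives
$$\chi\ \ge\ C+2\alpha(u^2-v_t^2)+2\beta(u'^2-w_t^2).$$
If $t\ge1$, then Claim B and (F3) apply to both fingers. The short finger gives $u\ge v_t$. The long finger gives $u\ge v_t+1$ or $u'\ge w_t$. This leaves two cases.

- If $t\ge1$ and $u\ge v_t+1$, then $\chi\ge C+8(2q^2+1)-4(2q)^2=C+8$.
- Otherwise either $t=0$, or both $u\ge v_t$ and $u'\ge w_t$. Then $\chi\ge C+(u-v_t)^2+(u'-w_t)^2$.

So each of the $N$ charges is at least $C$. By (5), each charge is at most $C+0.005$. This excludes the first case and yields
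$$|u-v_t|<0.1,\qquad|u'-w_t|<0.1.$$
The integers $v_0,\dots,v_m$ are distinct, so exactly one switch per connector is on.

Inequality (5) also shows that the values at consecutive ports of a string differ by less than $0.1$. They therefore round to the same integer. For cell strings, this means that the four connectors of a cell use the same index $t$. For link strings, it means that the two connectors meeting there have the same value $w_t$.

Since $w_t=0$ only for $t=0$, and since the grid is connected, either all cells use index $0$ or none does. In the first case $M=M_0$. In the second case every cell selects a tuple. Neighbors in a row agree in the first coordinate, and neighbors in a column agree in the second. This is a solution. ∎

If $M=M_0$, then $\tau$ runs very close to $\Pi$. We must still exclude that it is shorter by a tiny amount.

**Lemma 6.** *Let $\Pi$ be a simple rectilinear polygon with $g$ corners, whose sides have length at least $1/2$ and whose non-adjacent sides are at least $1/2$ apart in the maximum norm. Let $\tau$ be a closed polygonal curve that visits all corners and stays within distance $\rho=1/(10g)$ of $\Pi$. Then $|\tau|\ge|\Pi|$.*

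*Proof.* The $\rho$-neighborhood of $\Pi$ in the maximum norm consists of a closed square around each corner and a *corridor* of length $|e|-2\rho$ along each side $e$. The corridors are the components that remain when the squares are removed. Whenever $\tau$ moves from one square to a different one, it traverses a corridor.

Let $\mu_e$ count the traversals of the corridor of $e$. The traversals form a closed walk through all vertices of a $g$-cycle. So all $\mu_e$ have the same parity, and at most one of them is zero.

Suppose that all $\mu_e$ equal $1$. Cut $\tau$ at one visit of each corner. Each of the $g$ pieces contains a traversal, and hence exactly one. So for every side there is a separate piece that joins its two ends, and $|\tau|\ge|\Pi|$.

Suppose that all $\mu_e$ are odd and one is at least $3$. Then $|\tau|\ge|\Pi|-2g\rho+2(1/2-2\rho)>|\Pi|$.

Finally, suppose that all $\mu_e$ are even. Then $\mu_e\ge2$ for all sides except possibly one side $e_0$. The other sides parallel to $e_0$ have total length at least $|e_0|$, and the perpendicular sides have total length at least $1$. So $2|e_0|\le|\Pi|-1$, and
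$$|\tau|\ge2(|\Pi|-|e_0|)-4g\rho>|\Pi|.\qquad∎$$

*Proof of Theorem 1.* We have $|\Pi|=O(\ell^2q^2L)$. So $1/\delta$ and the number of cities are polynomial in $\ell$ and $q$, and the construction takes polynomial time. Scaling by $1/\delta$ makes all coordinates integral. Statement 1 then follows from Lemma 3.

For statement 2, we argue before scaling. Assume that there is no solution, and let $\tau$ be a tour with $|\tau|\le|\Pi|$. Take $J$ from Lemma 4. Lemma 5 gives $M=M_0$, so the total excess is $\varepsilon=|R|+|J|-|\Pi|\le\eta$. By (F4), each path of $J$ stays within distance
$$\sqrt{5L\eta}=\frac1{20|\Pi|}$$
of $\Pi$. The same holds for each cycle, as it has length at most $\eta$ and its vertices lie on $R$. Hence it holds for $\tau\subseteq R\cup J$.

By (F1), $\Pi$ has $g\le2|\Pi|$ corners and satisfies the assumptions of Lemma 6. All corners are cities. So $|\tau|\ge|\Pi|$, and $\tau_0$ is a shortest tour. ∎

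## 3 Planar Graphs

The edges that Lemma 3 may insert between two consecutive ports form a large complete bipartite graph. We now show that the problem becomes tractable once the available edges form a planar graph. We count an addition or comparison of weights as one step.

**Theorem 7.** *Given an edge-weighted planar graph $G$ on $n$ vertices and a tour $\tau$ in $G$, a best $k$-move can be found in time $2^{O(k\log k)}n$.*

An *ordered graph* is a simple graph with linearly ordered vertices and colored edges. A *copy* of an ordered graph $Q$ in an edge-weighted ordered graph $G$ is a strictly increasing map of the vertices that sends every edge to an edge of the same color. Its weight is the total weight of the image edges. Two edges $ab$ and $cd$ *cross* if $a<c<b<d$.

For a partition of the vertices into intervals, the *quotient* is the simple graph on these intervals in which two intervals are adjacent if some edge joins them. A *merge sequence* starts with the partition into single vertices and repeatedly unites two consecutive intervals until one interval remains.

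The proof has three steps. Lemma 8 removes vertices of high degree, Lemma 9 finds a merge sequence with sparse quotients, and Lemma 10 runs a dynamic program along it.

For an ordered graph $G$, define an ordered perfect matching $\widehat G$ as follows. Replace each vertex $v$ by a *block* of $\deg(v)+2$ consecutive points. Join the first and last point of the block by a *bracket*, which is an edge of weight $0$ in a new color. Assign the inner points, from left to right, first to the smaller neighbors of $v$ in decreasing order and then to the larger neighbors in decreasing order. Each edge $uv$ keeps its color and weight, and now joins the point for $u$ in the block of $v$ to the point for $v$ in the block of $u$.

**Lemma 8.** *The copies of $Q$ in $G$ correspond to the copies of $\widehat Q$ in $\widehat G$, with equal weights. If $G$ is planar and ordered along a tour, then the edges of $\widehat G$ split into three classes, none of which contains two crossing edges.*

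*Proof.* The order within a block depends only on the relative order of the vertex and its neighbors. So a copy of $Q$ gives a copy of $\widehat Q$. Conversely, a copy of $\widehat Q$ sends brackets to brackets, and hence sends each block into a block. This defines an increasing map of the vertices of $Q$, which is a copy of the same weight.

Now fix a plane drawing of $G$. The edges on or inside the tour do not cross each other, and neither do the edges outside it; this is the usual two-page book embedding [2]. Two edges without a common end cross in $\widehat G$ exactly if they cross in $G$. Two edges with a common end become nested or lie side by side, by the choice of the order within the blocks. So both classes remain free of crossings. The brackets form the third class. ∎

**Lemma 9.** *Let $H$ be an ordered perfect matching whose edges split into three classes without crossings. In linear time one can find a merge sequence for $H$ in which all quotients have maximum degree at most $36$.*

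*Proof.* Consider a partition into $r\ge2$ intervals. Each class induces a subgraph of the quotient without crossings. This subgraph is outerplanar and has fewer than $2r$ edges. So the degrees in the quotient sum to less than $12r$.

There are $\lfloor r/2\rfloor\ge r/3$ disjoint pairs of consecutive intervals, so some consecutive pair has degree sum at most $36$. Merge any such pair. The new interval has degree at most $36$, and no other degree grows. Initially all degrees are $1$, so the bound holds throughout.

A merge affects only a constant number of intervals. Hence the quotient and the list of eligible pairs can be updated in constant time. ∎

The next lemma adapts the dynamic program of Guillemot & Marx [9].

**Lemma 10.** *Let $H$ be an edge-weighted ordered perfect matching on $n'$ points, given with a merge sequence as in Lemma 9. Let $F$ be an ordered perfect matching on $s$ points. In time $2^{O(s)}n'$ one can find a copy of $F$ in $H$ of minimum weight, or decide that there is none.*

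*Proof.* Fix a partition in the sequence. A *placement* $(X,\varphi)$ consists of a nonempty set $X$ of edges of $F$ and a nondecreasing map $\varphi$ from their ends to the intervals. Its *value* is the minimum weight of a copy of $X$ that sends each point $a$ into $\varphi(a)$. The value is $\infty$ if there is no such copy.

Consider the graph on the intervals used by $\varphi$, with an edge $\varphi(a)\varphi(b)$ for each $ab\in X$. The placement is *connected* if this graph is connected. In general, the components of this graph split the placement into connected placements. These use disjoint sets of intervals, so the order between their points is already guaranteed by $\varphi$. Hence the value of a placement is the sum of the values of its components.

A connected placement of finite value uses a connected set of at most $s$ vertices of the quotient. Such a set can be described by a walk of length at most $2s$ from any of its vertices. So a given interval lies in only $2^{O(s)}$ such sets. For each set there are at most $2^s$ choices of $X$ and at most $2^s$ nondecreasing surjections $\varphi$. Thus all candidates that use a given interval can be listed in time $2^{O(s)}$.

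We maintain all connected placements of finite value, each with an optimal copy, and we keep each of them in a list at every interval that it uses. For the initial partition the values can be read off directly.

Suppose that $I$ and $I'$ are merged. Placements that use neither interval keep their values. Consider a candidate that uses $I\cup I'$. Any copy sends an initial part of $\varphi^{-1}(I\cup I')$ into $I$ and the rest into $I'$. Each of the at most $s+1$ splits gives a placement for the previous partition, whose value we obtain by summing over its components. The new value is the minimum over all splits. Afterwards we discard the old placements that use $I$ or $I'$.

Each merge takes time $2^{O(s)}$. In the end there is one interval, and the placement of all of $F$ into it is connected. Its entry is the answer. ∎

*Proof of Theorem 7.* Order $G$ along $\tau$. Color the edges of $\tau$ red and negate their weights, and color all other edges blue.

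Call an ordered red-blue graph $Q$ on $[j]$ *feasible* if

- $3\le j\le2k$ and $Q$ has at most $2k$ edges,
- all red edges belong to the cycle $1,2,\dots,j,1$, and
- deleting the red edges from this cycle and adding the blue edges gives a multigraph that is a single cycle through $[j]$.

There are $2^{O(k\log k)}$ feasible graphs, and they can be listed within this time.

Consider a copy of a feasible $Q$ in $G$. Its vertices cut $\tau$ into $j$ paths, which correspond to the edges of the cycle $1,\dots,j,1$. The image of each red edge is the corresponding path. So exchanging the red image edges for the blue ones gives a subdivision of a single cycle, that is, a tour. The numbers of red and blue edges are equal, so this is a $k$-move. The weight of the copy is the change in the length of the tour.

Conversely, let $\tau'\ne\tau$ arise from $\tau$ by a $k$-move. The symmetric difference of the two tours has at most $2k$ edges, and each of its vertices has degree at least two. So it has between $3$ and $2k$ vertices. By the same correspondence, it is a copy of a feasible graph.

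It therefore suffices to find a lightest copy of every feasible $Q$. The matching $\widehat G$ has $O(n)$ points and can be built in linear time by bucket sorting. Each $\widehat Q$ has at most $8k$ points. By Lemmas 8, 9 and 10, each $Q$ takes time $2^{O(k)}n$. We return the lightest copy overall if its weight is negative, and otherwise keep $\tau$. ∎

In the Euclidean plane, the optimal exponent remains open: Corollary 2 excludes $o(\sqrt k)$, while the known algorithms have exponents linear in $k$. Our reduction also relies on the quadratic cost of bending an edge, so it does not cover rectilinear distances.

## References

[1] M. de Berg, K. Buchin, B. M. P. Jansen, and G. J. Woeginger. Fine-grained complexity analysis of two classic TSP variants. In *ICALP*, 2016. arXiv:1607.02725.

[2] F. Bernhart and P. C. Kainen. The book thickness of a graph. *Journal of Combinatorial Theory, Series B*, 27(3):320–331, 1979.

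[3] É. Bonnet, C. Geniet, E. J. Kim, S. Thomassé, and R. Watrigant. Twin-width II: small classes. In *SODA*, 2021.

[4] É. Bonnet, Y. Iwata, B. M. P. Jansen, and Ł. Kowalik. Fine-grained complexity of k-OPT in bounded-degree graphs for solving TSP. In *ESA*, 2019. arXiv:1908.09325.

[5] M. Cygan, F. V. Fomin, Ł. Kowalik, D. Lokshtanov, D. Marx, M. Pilipczuk, M. Pilipczuk, and S. Saurabh. *Parameterized Algorithms*. Springer, 2015.

[6] M. Cygan, Ł. Kowalik, and A. Socała. Improving TSP tours using dynamic programming over tree decompositions. In *ESA*, 2017. arXiv:1703.05559.

[7] M. R. Fellows, F. V. Fomin, D. Lokshtanov, F. Rosamond, S. Saurabh, and Y. Villanger. Local search: Is brute-force avoidable? *Journal of Computer and System Sciences*, 78(3):707–719, 2012.

[8] D. Fischer, T. A. Hartmann, S. Lendl, and G. J. Woeginger. An investigation of the recoverable robust assignment problem. arXiv:2010.11456, 2020.

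[9] S. Guillemot and D. Marx. Finding small patterns in permutations in linear time. In *SODA*, 2014.

[10] J. Guo, S. Hartung, R. Niedermeier, and O. Suchý. The parameterized complexity of local search for TSP, more refined. *Algorithmica*, 67(1):89–110, 2013.

[11] D. Marx. Searching the k-change neighborhood for TSP is W[1]-hard. *Operations Research Letters*, 36(1):31–36, 2008.

[12] D. Marx and I. Schlotter. Stable assignment with couples: Parameterized complexity and local search. *Discrete Optimization*, 8(1):25–40, 2011.

[13] M. Mnich and T. Mömke. Improved integrality gap upper bounds for TSP with distances one and two. arXiv:1312.2502, 2013.

[14] C. H. Papadimitriou. The Euclidean travelling salesman problem is NP-complete. *Theoretical Computer Science*, 4(3):237–244, 1977.
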